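\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\Oh#1#2{{\bf O}^{#1}(#2)}
\def\SL#1{{\rm SL}_{2}(#1)}
\def\PSL#1{{\rm PSL}_{2}(#1)}
\def\V#1{{\rm V}(#1)}
\newcommand{\cD}{\overline{\Delta}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}

\begin{document}

\title[The maximum number of vertices in a degree graph]{The maximum number of vertices in a degree graph\\ with given clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

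\subjclass[2020]{20C15, 11N36}

\begin{abstract}
For a finite group $G$, let $\V G$ be the vertex set and $\omega(G)$ the clique number of the character degree graph of $G$. Akhlaghi, Dolfi, Pacifici and Sanus proved that $|\V G|\leq\max\{2\omega(G)+1,\,3\omega(G)-4\}$, and conjectured that $|\V G|/\omega(G)$ can be arbitrarily close to $3$; this was known under a Hardy--Littlewood hypothesis. We show unconditionally that there is an integer $\sigma$, with $2\leq\sigma\leq 25$, such that the maximum of $|\V G|$ over the groups with $\omega(G)=n$ is exactly $3n-2\sigma$ for all large $n$. In particular, the conjecture is true. We also refine the upper bound for every finite group, and we classify the groups that attain the value $3\omega(G)-4$ when $\omega(G)\geq 6$.
\end{abstract}

\maketitle

\section{Introduction}

To a finite group $G$ one attaches the \emph{degree graph} $\Delta(G)$. Its vertex set $\V G$ is made of the primes dividing the degree of at least one irreducible complex character of $G$, and an edge joins two distinct primes when they divide the same degree. We write $\omega(G)$ for the largest size of a clique of $\Delta(G)$, and we study the function
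\[f(n)=\max\{\,|\V G| \,:\, G \text{ a finite group with } \omega(G)=n\,\}.\]

Following work of H.P. Tong-Viet on the case $n=2$ (\cite{TV}), Z. Akhlaghi and Tong-Viet proved that $f(3)=7$ and asked whether $f(n)\leq 2n+1$ in general (\cite{ATV}). Solvable groups do satisfy $|\V G|\leq 2\omega(G)$, by \cite{ACDKP}. For arbitrary groups, Akhlaghi, S. Dolfi, E. Pacifici and L. Sanus answered the question in the negative, and they proved (\cite[Theorem~A]{ADPS}) that
\begin{equation}\label{old}
|\V G|\leq\max\{2\omega(G)+1,\;3\omega(G)-4\}.
\end{equation}
Later, M. Ebrahimi showed that $\Delta(G)$ is a perfect graph whose vertices are covered by three cliques (\cite{E1}). The groups attaining (\ref{old}) are described in \cite{TV} for $\omega(G)=2$, and in \cite{E2} for $\omega(G)=3$.

A computation reported in \cite{ADPS} shows that (\ref{old}) is attained in a long, but finite, range of values of $\omega(G)$. The authors of that paper conjecture that the ratio $|\V G|/\omega(G)$ gets arbitrarily close to $3$, and this follows from a generalized Hardy--Littlewood conjecture by work of C. Esparza and L. Gehring (\cite{EG}). As far as we know, there was no unconditional proof that the coefficient $3$ in (\ref{old}) is the right one.

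Our starting point is a more flexible form of the construction in \cite[Example~1.1]{ADPS}. Let $\Sigma$ be a finite set of primes. We say that a finite set $\Pi$ of prime powers $q\geq 4$ is \emph{$\Sigma$-separated} if, for every $q\in\Pi$, each of the numbers $q-1$, $q$, $q+1$ has exactly one prime divisor outside $\Sigma$, and the $3|\Pi|$ primes obtained in this way are pairwise distinct.

\begin{example}\label{ex}
Let $\Pi$ be $\Sigma$-separated. Choose a non-abelian $r$-group $E_r$ for each $r\in\Sigma$, and set
\[G=\prod_{r\in\Sigma}E_r\times\prod_{q\in\Pi}\PSL q.\]
The product of the Steinberg characters of the groups $\PSL q$ with non-linear characters of the $E_r$ gives a clique of size $|\Pi|+|\Sigma|$. By Lemma~\ref{count} below, we then have $\omega(G)=|\Pi|+|\Sigma|$ and
\[|\V G|=3|\Pi|+|\Sigma|=3\omega(G)-2|\Sigma|.\]
The examples of \cite{ADPS} correspond to $\Sigma=\{2,3\}$.
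\end{example}

Only the size of $\Sigma$ matters here, so $\Sigma$ may be allowed to change as $\Pi$ grows. For $m\geq 1$, let $\sigma_m$ be the least size of a set $\Sigma$ that admits a $\Sigma$-separated set with $m$ elements (or $\infty$, if there is none), and put
\[\sigma=\sup_{m\geq 1}\sigma_m.\]
Our main result says that this supremum is finite, and that it determines $f(n)$ for all large $n$.

\begin{ThmA}
We have $2\leq\sigma\leq 25$, and the following statements hold.
\begin{enumeratei}
\item There is an integer $n_0$ such that $|\V G|\leq 3\omega(G)-2\sigma$ for every finite group $G$ with $\omega(G)\geq n_0$.
\item For every $n\geq\sigma$, there is a finite group $G$ with $\omega(G)=n$ and $|\V G|=3n-2\sigma$.
\end{enumeratei}
\end{ThmA}

Thus $f(n)=3n-2\sigma$ for all large $n$. Together with (\ref{old}) and the trivial bound $f(n)\geq n$, Theorem~A also gives
\[3n-50\leq f(n)\leq 3n-4\qquad\text{for all } n\geq 5,\]
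which proves the conjecture of \cite{ADPS} with a bounded error term.

Part (a) rests on a refinement of (\ref{old}) that is valid for all groups. A vertex of $\Delta(G)$ is called \emph{complete} if it is adjacent to all the other vertices.

\begin{ThmB}
Let $G$ be a finite group, and let $\Sigma$ be the set of complete vertices of $\Delta(G)$.
\begin{enumeratei}
\item There is a (possibly empty) $\Sigma$-separated set $\Pi$ such that $G$ has a normal subgroup isomorphic to $\SL q$ or $\PSL q$ for every $q\in\Pi$, and
\[|\V G|\;\leq\;\tfrac12\bigl(5\omega(G)+|\Pi|-3|\Sigma|\bigr)\;\leq\; 3\omega(G)-2|\Sigma|.\]
\item If $|\V G|>2\omega(G)+1$, then $\{2,3\}\subseteq\Sigma$.
\end{enumeratei}
\end{ThmB}

Inequality (\ref{old}) is an immediate consequence. We also obtain the cases of equality, both in (\ref{old}) and in Theorem~A.

\begin{ThmC}
Let $G$ be a finite group. Assume either that $k=2$ and $\omega(G)\geq 6$, or that $k=\sigma$ and $\omega(G)$ is sufficiently large. Then $|\V G|=3\omega(G)-2k$ if and only if there are a set $\Sigma$ of $k$ primes, a $\Sigma$-separated set $\Pi$ of size $\omega(G)-k$, and a normal subgroup $K\times A$ of $G$ such that:
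\begin{enumeratei}
\item $K$ is a central product of groups $S_q$, for $q\in\Pi$, with $S_q\simeq\SL q$ or $S_q\simeq\PSL q$;
\item $A$ is abelian, and all the prime divisors of $|G:K\times A|$ lie in $\Sigma$.
\end{enumeratei}
\end{ThmC}

We do not determine $\sigma$, and our argument gives no value for $n_0$. By Theorem~A, the bound (\ref{old}) is attained for infinitely many values of $\omega(G)$ if and only if $\sigma=2$. This is the value predicted by \cite{EG}. A proof of it would yield infinitely many prime powers $q$ such that $q^3-q$ has exactly five prime divisors, which to our knowledge is an open problem.

The main new ingredient is Proposition~\ref{triples}: for every $n$ there are integers $a$ and $b$, involving at most $25$ primes altogether, such that $(p-1)/a$, $p$ and $(p+1)/b$ are all prime for $n$ values of $p$. To prove it, we find many primes $p$ such that $p^2-1$ has few prime divisors, while the largest prime divisors of $p-1$ and $p+1$ have a product well above $p$; then we apply the pigeonhole principle to the cofactors. The idea of detecting large prime divisors of a shifted prime from the distribution of the small ones is that of M. Goldfeld (\cite{Go}), after Chebyshev, and we count prime divisors with the logarithmic weights of H.-E. Richert (see \cite[Chapter~9]{HR}).

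Some recent preprints deal with related questions. Z. Yang (\cite{Ya}) shows that $p-1$ has a prime divisor of size at least $\sqrt p$ for a proportion at least $0.5436$ of the primes; the Poisson--Dirichlet law for the prime divisors of $p-1$ is announced in \cite{OA}; and G. Zhao (\cite{Zh}) compares the largest prime divisors of $p-1$ and $p+1$, also sorting the primes by their cofactors. These statements about positive proportions of the primes do not bound the number of prime divisors of the cofactors, and we do not use them.

From now on all groups are finite. The group-theoretic arguments rely on the main theorem of \cite{ACDPS}, and hence on the classification of finite simple groups.

\section{The results}

We write $\pi(n)$ for the set of prime divisors of an integer $n$, and $\pi(G)$ for $\pi(|G|)$. The complement of the graph $\Delta(G)$ is denoted by $\cD(G)$, and we identify its connected components with their vertex sets. The isolated vertices of $\cD(G)$ are the complete vertices of $\Delta(G)$. By the Ito--Michler Theorem, a prime $r$ lies outside $\V G$ precisely when $G$ has a normal abelian Sylow $r$-subgroup.

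Let $S$ be $\SL q$ or $\PSL q$, with $q\geq 4$. Then $S$ is quasisimple, $|\zent S|\leq 2$, and $\V S=\pi(S)=\pi(q^3-q)$. Moreover, every irreducible character degree of $S$ divides one of $q-1$, $q$, $q+1$ (\cite[Theorems 38.1, 38.2]{Dor}). We denote by $\cK(G)$ the set of normal subgroups of $G$ that are isomorphic to a group of this kind.

We need two known results. The first is one implication of \cite[Theorem~A]{ACDPS}, and the second is \cite[Lemma~2.3(b)]{ADPS}.

\begin{lemma}\label{cycle}
Let $\pi$ be the vertex set of a cycle of odd length in $\cD(G)$. Then $\Oh{\pi'}G=S\times A$, where $A$ is abelian and $S$ is isomorphic to $\SL q$ or $\PSL q$, for a power $q$ of a prime $u\in\pi$. The primes in $\pi\setminus\{u\}$ are odd, and they divide $q+1$ and $q-1$ alternately.
\end{lemma}

\begin{lemma}\label{CS}
Let $M$ be a non-abelian minimal normal subgroup of $G$, and let $r\in\pi(G/\cent GM)$. Then, for a suitable $\psi\in\irr M$, all the irreducible characters of $G$ lying over $\psi$ have degree divisible by $r$.
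\end{lemma}

The next lemma is a variant of \cite[Proposition~2.4(c)]{ADPS}, and it is proved by the same method.

\begin{lemma}\label{two}
Let $S$ and $S_1$ be distinct members of $\cK(G)$. If a connected component of $\cD(G)$ meets both $\pi(S)$ and $\pi(S_1)$, then it consists of a single vertex.
\end{lemma}

\begin{proof}
Set $C=\cent GS$, $Z=\zent S$, $T=\pi(G/C)$ and $U=\V{C/Z}$. As $S$ is perfect, $C/Z$ is the centralizer in $G/Z$ of the minimal normal subgroup $S/Z$. Thus $T\cup U\subseteq\V G$, by Lemma~\ref{CS} and Clifford's Theorem. Conversely, let $r$ be a prime outside $T\cup U$. Then $r$ is odd and $C/Z$ has a normal abelian Sylow $r$-subgroup. Since $Z$ is a central $2$-subgroup, the same holds for $C$, and hence for $G$. Therefore $\V G=T\cup U$.

Let $r\in T$ and $t\in U$ be distinct. Take $\psi\in\irr{S/Z}$ as given by Lemma~\ref{CS} for $G/Z$ and $r$, and take $\xi\in\irr{C/Z}$ of degree divisible by $t$. An irreducible character of $G/Z$ lying over $\psi\times\xi\in\irr{S/Z\times C/Z}$ has degree divisible by $rt$. So the vertices in $T\cap U$ are isolated in $\cD(G)$, and no edge of $\cD(G)$ joins $T\setminus U$ to $U\setminus T$. A component with more than one vertex is therefore disjoint from $T$ or from $U$.

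Clearly $\pi(S)\subseteq T$. Distinct normal quasisimple subgroups commute, so $S_1Z/Z$ is a normal quasisimple subgroup of $C/Z$, and $\pi(S_1)\subseteq U$. The claim follows.
\end{proof}

\begin{proposition}\label{components}
Let $D$ be a non-bipartite connected component of $\cD(G)$.
\begin{enumeratei}
\item There is a unique $S_D\in\cK(G)$ such that $D$ meets $\pi(S_D)$. It is the subgroup $S$ given by Lemma~\ref{cycle} for any odd cycle in $D$.
\item $D$ becomes bipartite after the removal of a suitable vertex.
\item If $D_1\neq D$ is another non-bipartite component, then $S_{D_1}\neq S_D$.
\end{enumeratei}
\end{proposition}

\begin{proof}
Let $\pi$ be the vertex set of any odd cycle in $D$, and let $S$, $q$, $u$ be as in Lemma~\ref{cycle}. Since $q-1$ has an odd prime divisor, $q\notin\{2,3,5\}$. Hence $S$ is the derived subgroup of $\Oh{\pi'}G$, and $S\in\cK(G)$. As $\pi\subseteq\pi(S)$, Lemma~\ref{two} yields (a).

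The only isomorphism between groups $\SL q$ or $\PSL q$ with different values of $q\geq 4$ is $\SL 4=\PSL 4\simeq\PSL 5$. As $q\neq 5$, the prime $u$ is determined by $S_D$. So every odd cycle in $D$ passes through the same vertex $u$, which proves (b). Since $D$ is the component of $u$, we get (c) as well.
\end{proof}

We can already prove the refined upper bound.

\begin{proof}[Proof of Theorem B]
For a connected component $D$ of $\cD(G)$, let $\omega_D$ be the largest size of a clique of $\Delta(G)$ contained in $D$. Vertices in different components are adjacent in $\Delta(G)$, so $\omega(G)=\sum_D\omega_D$. If $D$ is bipartite then $|D|\leq 2\omega_D$, and otherwise $|D|\leq 2\omega_D+1$ by Proposition~\ref{components}(b).

If $|\V G|>2\omega(G)+1$, there are thus two non-bipartite components, and $\cK(G)$ has two distinct members by Proposition~\ref{components}(c). Both have order divisible by $6$, so (b) follows from Lemma~\ref{two}.

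For (a), we estimate $2|D|-5\omega_D$ for each component $D$.
\begin{itemize}
\item If $D$ is a single vertex, this number is $-3$.
\item If $D$ is bipartite and $|D|>1$, it is at most $-\omega_D\leq -1$.
\item If $D$ is a triangle, it is $1$.
\item In the remaining case $4\leq|D|\leq 2\omega_D+1$, so $\omega_D\geq 2$ and the number is at most $2-\omega_D\leq 0$.
\end{itemize}
Let $b$ and $t$ be the numbers of components of the second and of the third kind, respectively. Summing over $D$, we get
\begin{equation}\label{tb}
2|\V G|\leq 5\omega(G)+t-b-3|\Sigma|.
\end{equation}

Call a triangular component $D$ \emph{good} if $\pi(S_D)$ meets no component of the second kind. By Lemma~\ref{two} and Proposition~\ref{components}(c), a component of the second kind meets $\pi(S_D)$ for at most one $D$. Hence there are at least $t-b$ good triangles.

Let $D$ be a good triangle, and let $q_D$ be the prime power given by Lemma~\ref{cycle} for $\pi=D$. By parts (a) and (c) of Proposition~\ref{components}, the set $\pi(S_D)$ meets no non-bipartite component other than $D$. Therefore $\pi(S_D)\setminus\Sigma=D$. Now, $D$ consists of the prime divisor of $q_D$, an odd prime divisor of $q_D-1$ and an odd prime divisor of $q_D+1$. Since distinct components are disjoint, the numbers $q_D$ are pairwise distinct and form a $\Sigma$-separated set $\Pi$, with $|\Pi|\geq t-b$. The first inequality in (a) thus follows from (\ref{tb}). The second holds because $|\Pi|+|\Sigma|$ is at most the number of components, which is at most $\omega(G)$.
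\end{proof}

The following computation was used in Example~\ref{ex}.

\begin{lemma}\label{count}
Let $\Pi$ be a $\Sigma$-separated set, and assume that $G$ has a normal subgroup $K\times A$ satisfying conditions {\rm (a)} and {\rm (b)} of Theorem~{\rm C}. Then
\[|\V G|=3|\Pi|+|\Sigma\cap\V G|\qquad\text{and}\qquad\omega(G)\leq|\Pi|+|\Sigma\cap\V G|.\]
\end{lemma}

\begin{proof}
The sets $T_q=\pi(q^3-q)\setminus\Sigma$, for $q\in\Pi$, are pairwise disjoint subsets of $\V G$ of size $3$. As $K$ is a quotient of the direct product of the $S_q$, by \cite[Corollary~11.29]{Is} every irreducible character degree of $G$ has the form $c\prod_{q\in\Pi}\psi_q(1)$, where $\pi(c)\subseteq\Sigma$ and $\psi_q\in\irr{S_q}$. Each $\psi_q(1)$ divides one of $q-1$, $q$, $q+1$, so it has at most one prime divisor outside $\Sigma$, and that prime lies in $T_q$. Hence $\V G\setminus\Sigma$ is the union of the $T_q$, and a clique contains at most one vertex of each $T_q$.
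\end{proof}

We turn to the arithmetical part of the argument. Until the end of the proof of Proposition~\ref{triples}, the letters $\ell$, $p$, $r$ denote primes, $\varphi$ is Euler's function, and $\nu(n)=|\pi(n)|$. Besides the estimates of Mertens and the Bombieri--Vinogradov Theorem (\cite[Theorem~17.1]{IK}), we use two standard sieve results.

\begin{lemma}\label{FL}
Let $P$ be a product of distinct primes smaller than $z$. Let $g$ be a multiplicative function with $0\leq g(\ell)<1$ for $\ell\mid P$, and assume that, for some $\kappa>0$ and $B>1$,
\begin{equation}\label{dim}
\prod_{\ell\mid P,\ y\leq\ell<y'}(1-g(\ell))^{-1}\leq B\Bigl(\frac{\log y'}{\log y}\Bigr)^{\kappa}\qquad\text{whenever } 2\leq y<y'.
\end{equation}
Let $(c_n)$ be a finitely supported sequence of non-negative real numbers, let $X>0$, and write $\sum_{n\equiv 0\,(d)}c_n=g(d)X+\eta_d$ for $d\mid P$. Set $M=X\prod_{\ell\mid P}(1-g(\ell))$. Then, for $s\geq 9\kappa+1$,
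\[\Bigl|\sum_{(n,P)=1}c_n-M\Bigr|\leq e^{9\kappa+1-s}B^{10}M+\sum_{d\mid P,\ d\leq z^s}|\eta_d|.\]
\end{lemma}

\begin{proof}
This is the Fundamental Lemma of the sieve; see \cite[Theorem~6.1 and Corollary~6.2]{IK} or \cite[Lemma~6.8 and Theorem~6.9]{FI}.
\end{proof}

\begin{lemma}\label{Selberg}
Let $Q>1$, and let $N$ be a positive integer. There are real numbers $\rho_j$, supported on the squarefree integers $j\leq Q$ coprime to $N$, such that $\rho_1=1$, $|\rho_j|\leq 1$ and
\[\sum_{j,j'}\frac{\rho_j\rho_{j'}}{{\rm lcm}(j,j')}=\frac1J,\qquad\text{where}\quad J\geq\frac{\varphi(N)}{N}\log Q.\]
\end{lemma}

\begin{proof}
These are Selberg's weights, $J$ being the sum of $1/\varphi(j)$ over the indicated values of $j$. See \cite[Section~3.1 and Lemma~3.1]{HR}.
\end{proof}

We now fix some notation. By Mertens' estimates we can choose a constant $w\geq 5$ with the following property: if all the prime divisors of $P$ exceed $w$, then (\ref{dim}) holds with $B=2^{1/10}$, both for the function $\ell\mapsto 2/(\ell-1)$ with $\kappa=2$ and for the function $\ell\mapsto 3/\ell$ with $\kappa=3$. From now on, $g(d)=\prod_{\ell\mid d}2/(\ell-1)$. Set $W=72\prod_{5\leq\ell\leq w}\ell$, and choose $v$ such that $v\equiv 5\pmod{72}$ and $v\equiv 2\pmod\ell$ for $5\leq\ell\leq w$. Note that $(v,W)=1$.

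Let $x$ be a large real number; all asymptotic notation refers to $x\to\infty$. Put
\[\delta=\frac1{3000},\qquad\theta=\frac12-33\delta=0.489,\qquad\tau=\frac12+\delta,\qquad z=x^{\delta},\qquad P=\prod_{w<\ell<z}\ell.\]
Let $I$ be the set of integers $n\in(6x,12x]$ with $n\equiv v\pmod W$, and define
\[\cA=\{p\in I : (p^2-1,P)=1\},\qquad\cA_k=\{p\in\cA : k\mid p^2-1\}.\]
Finally, set
\[L=\int_{6x}^{12x}\frac{dt}{\log t}\sim\frac{6x}{\log x},\qquad Y=\frac{L}{\varphi(W)}\prod_{\ell\mid P}(1-g(\ell)),\]
so that $Y\gg x/(\log x)^3$.

\begin{lemma}\label{distribution}
With the above notation, the following estimates hold for large $x$.
\begin{enumeratei}
\item Let $k$ run over the squarefree integers in $[1,x^{\theta}]$ that have no prime divisor smaller than $z$. Then
\[\bigl||\cA_k|-g(k)Y\bigr|\leq 10^{-5}g(k)Y+R_k,\qquad\text{where } R_k\geq 0 \text{ and } \sum_kR_k=o(Y).\]
\item If $x^{\theta}<r\leq x^{\tau}$, then $|\cA_r|\leq\frac{13}{3}\,g(r)Y$.
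\end{enumeratei}
\end{lemma}

\begin{proof}
Let $E(n)$ be the maximum, over the reduced residue classes modulo $n$, of the absolute difference between $L/\varphi(n)$ and the number of primes of the class in $(6x,12x]$. For $d\mid P$ and $k$ as in (a), the conditions $p\equiv v\pmod W$ and $dk\mid p^2-1$ describe $2^{\nu(dk)}$ reduced classes modulo $Wdk$. So the number of primes $p\in I$ with $dk\mid p^2-1$ differs from $g(d)g(k)L/\varphi(W)$ by at most $2^{\nu(dk)}E(Wdk)$.

Apply Lemma~\ref{FL}, with $\kappa=2$ and $s=32$, to the numbers $p^2-1$ with $p\in I$ and $k\mid p^2-1$. As $2e^{-13}<10^{-5}$, we obtain the inequality in (a) with
\[R_k=\sum_{d\mid P,\ d\leq z^{32}}2^{\nu(dk)}E(Wdk).\]
The product $n=dk$ determines $d$ and $k$, and it is at most $x^{1/2-\delta}$. In this range $E(Wn)\ll x/n$. Hence the Cauchy--Schwarz inequality and the Bombieri--Vinogradov Theorem give
\[\sum_kR_k\ll\Bigl(x\sum_{n\leq x}\frac{4^{\nu(n)}}{n}\Bigr)^{1/2}\Bigl(\sum_{n\leq x^{1/2-\delta}}E(Wn)\Bigr)^{1/2}\ll\frac{x}{(\log x)^4}=o(Y).\]

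For (b), take the weights $\rho_j$ of Lemma~\ref{Selberg} with $Q=x^{0.24}$ and $N=WP$. For each integer $n\in I$ with $r\mid n^2-1$, give to the number $n^3-n$ the weight $(\sum_{j\mid n}\rho_j)^2$. If $p\in\cA_r$, then $p^3-p$ is coprime to $P$ and has weight $1$. So $|\cA_r|$ is at most the total weight of the numbers coprime to $P$.

Let $d\mid P$, and let $j$, $j'$ lie in the support of the weights. As $r>Q$, the numbers $W$, $r$, $d$ and ${\rm lcm}(j,j')$ are pairwise coprime. The conditions
\[n\equiv v\!\!\pmod W,\qquad r\mid n^2-1,\qquad d\mid n^3-n,\qquad{\rm lcm}(j,j')\mid n\]
describe $2\cdot 3^{\nu(d)}$ classes modulo their product. Thus the total weight of the multiples of $d$ is
\[\frac{3^{\nu(d)}}{d}\cdot\frac{12x}{WrJ}+O\bigl(3^{\nu(d)}Q^2\bigr).\]
Lemma~\ref{FL}, with $\kappa=3$ and $s=32$, now yields
\[|\cA_r|\leq(1+2e^{-4})\,\frac{12x}{WrJ}\prod_{\ell\mid P}\Bigl(1-\frac3\ell\Bigr)+O\bigl(Q^2z^{32}(\log x)^2\bigr).\]
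The error term is $O(x^{0.495})$, whereas $g(r)Y\gg x^{0.499}$. Also,
\[J\geq 0.24\,(\log x)\,\frac{\varphi(W)}{W}\prod_{\ell\mid P}\Bigl(1-\frac1\ell\Bigr)\qquad\text{and}\qquad\frac{1-3/\ell}{1-1/\ell}=1-g(\ell).\]
We conclude that $|\cA_r|\leq\bigl((1+2e^{-4})/0.24+o(1)\bigr)g(r)Y$, uniformly in $r$. Since $(1+2e^{-4})/0.24<4.32<13/3$, this proves (b).
\end{proof}

Lemma~\ref{distribution} says nothing about prime divisors larger than $x^{\tau}$. The next inequality allows us to detect them indirectly. Write $\lambda(n)=\log n/\log x$, and define
\[h_1(t)=\frac{t}{1+t},\qquad H_1(n)=\sum_{r\mid n,\ r\leq x^{\tau}}h_1(\lambda(r)).\]

\begin{lemma}\label{weight}
Let $x$ be large, and let $m$, $m'$ be squarefree integers in $(x,3x)$, with largest prime divisors $x^{\alpha}$ and $x^{\beta}$ respectively. If $\alpha+\beta\leq 1+2\delta$, then $H_1(m)+H_1(m')\geq 1-2\delta$.
\end{lemma}

\begin{proof}
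We may assume $\beta\leq\alpha$, so that $\beta\leq\tau$. Every prime $r$ dividing $m'$ contributes at least $\lambda(r)/(1+\beta)$ to $H_1(m')$. As $m'$ is squarefree and $\lambda(m')>1$, we get $H_1(m')\geq 1/(1+\beta)$. If $\alpha\leq\tau$, the same argument applies to $m$, and $H_1(m)+H_1(m')\geq 2/(1+\tau)>1$.

Assume $\alpha>\tau$. Since $m<3x<x^{2\tau}$, all the other prime divisors of $m$ are at most $x^{\tau}$. The sum $\gamma$ of their $\lambda$-values satisfies $\gamma>1-\alpha\geq\beta-2\delta$. On $[0,\infty)$, the function $h_1$ is increasing and subadditive, and $h_1(t)\leq t$. Therefore
\[H_1(m)\geq h_1(\gamma)\geq h_1(\gamma+2\delta)-2\delta\geq\frac{\beta}{1+\beta}-2\delta.\]
Adding the bound for $H_1(m')$ completes the proof.
\end{proof}

\begin{proposition}\label{triples}
For every large $x$ there are even positive integers $a$ and $b$, with $|\pi(ab)|\leq 25$, such that $(p-1)/a$ and $(p+1)/b$ are both prime for at least $x^{1/3000}$ primes $p\in(6x,12x]$.
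\end{proposition}

\begin{proof}
For $p\in\cA$, set $m_-=(p-1)/4$ and $m_+=(p+1)/6$. By the choice of $v$ and the definition of $\cA$, these are coprime integers in $(x,3x)$ with no prime divisor smaller than $z$. A prime $r\geq z$ divides $m_-m_+$ if and only if $p\in\cA_r$. Define
\[h_2(t)=\max\{0,\,1-5t\},\qquad H_2(n)=\sum_{r\mid n}h_2(\lambda(r)).\]
We shall find many $p\in\cA$ such that
\begin{enumerate}[\upshape (i)]
\item $m_-$ and $m_+$ are squarefree;
\item $H_1(m_-m_+)<1-2\delta$;
\item $H_2(m_-m_+)<19$.
\end{enumerate}
We use the following consequence of Mertens' estimates: for fixed $0<t_0<t_1$ and a fixed continuous function $F$,
\[\sum_{x^{t_0}\leq r\leq x^{t_1}}g(r)F(\lambda(r))=2\int_{t_0}^{t_1}F(t)\,\frac{dt}{t}+o(1).\]

The number of $p\in\cA$ that fail (i) is
\[\ll\sum_{z\leq r\leq\sqrt{3x}}\Bigl(\frac{x}{r^2}+1\Bigr)\ll x^{1-\delta}=o(Y).\]

As for (ii), the two parts of Lemma~\ref{distribution} give
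\begin{align*}
\sum_{p\in\cA}H_1(m_-m_+)&=\sum_{z\leq r\leq x^{\tau}}h_1(\lambda(r))\,|\cA_r|\\
&\leq\Bigl(2(1+10^{-5})\log(1+\theta)+\frac{26}{3}\log\frac{1+\tau}{1+\theta}+o(1)\Bigr)Y.
\end{align*}
Since $\log 1.489<0.39811$, the first term in the brackets is smaller than $0.7963$. The second is at most $\frac{26}{3}\cdot\frac{34\delta}{1.489}<0.066$. As $H_1\geq 0$, the number of $p\in\cA$ that fail (ii) is at most $0.8623\,Y/(1-2\delta)<0.863\,Y$.

For (iii) we use a second moment. Set
\begin{align*}
\mu_1&=2\int_{\delta}^{1/5}(1-5t)\,\frac{dt}{t}=2\log 600-2+\frac{2}{600}=10.7971\ldots,\\
\mu_2&=2\int_{\delta}^{1/5}(1-5t)^2\,\frac{dt}{t}=2\log 600-3+\frac{4}{600}-\frac1{600^2}=9.8005\ldots,
\end{align*}
and $c=9.6$. Write $y_r=h_2(\lambda(r))$, and let $r$, $r'$ run over the primes in $[z,x^{1/5}]$. Then
\[\sum_{p\in\cA}\bigl(H_2(m_-m_+)-c\bigr)^2=\sum_ry_r^2|\cA_r|+\sum_{r\neq r'}y_ry_{r'}|\cA_{rr'}|-2c\sum_ry_r|\cA_r|+c^2|\cA|.\]
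Since $rr'\leq x^{2/5}\leq x^{\theta}$, Lemma~\ref{distribution}(a) applies to every term. The right-hand side is therefore at most
\[\Bigl(\mu_2+(\mu_1-c)^2+10^{-5}\bigl(\mu_2+(\mu_1+c)^2\bigr)+o(1)\Bigr)Y<11.25\,Y.\]
Hence the number of $p\in\cA$ that fail (iii) is at most $11.25\,Y/9.4^2<0.128\,Y$.

By Lemma~\ref{distribution}(a) with $k=1$, we have $|\cA|\geq(1-10^{-5}-o(1))Y$. As $0.863+0.128=0.991$, at least $0.008\,Y$ primes $p\in\cA$ satisfy (i), (ii) and (iii).

For such a prime $p$, write $m_{\pm}=a_{\pm}r_{\pm}$, where $r_{\pm}$ is the largest prime divisor of $m_{\pm}$. We have $H_1(m_-m_+)=H_1(m_-)+H_1(m_+)$, so (i), (ii) and Lemma~\ref{weight} give $r_-r_+>x^{1+2\delta}$. Thus
\begin{equation}\label{cofactors}
a_-a_+<9x^{1-2\delta}\leq x.
\end{equation}
Since $1\leq h_2(t)+5t$ for all $t$, it follows from (iii) and (\ref{cofactors}) that
\[\nu(a_-a_+)\leq H_2(m_-m_+)+5\lambda(a_-a_+)<24.\]
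So $a=4a_-$ and $b=6a_+$ satisfy $|\pi(ab)|\leq 23+2=25$, and the numbers $(p-1)/a=r_-$ and $(p+1)/b=r_+$ are prime.

By (\ref{cofactors}), there are only $O(x^{1-2\delta}\log x)$ possibilities for the pair $(a,b)$. As $Y\gg x/(\log x)^3$, one of them arises from $\gg x^{2\delta}/(\log x)^4$ primes $p$, and this exceeds $x^{\delta}$ for large $x$.
\end{proof}

Everything is now in place for Theorem~A, which we restate.

\begin{ThmA}
We have $2\leq\sigma\leq 25$, and the following statements hold.
\begin{enumeratei}
\item There is an integer $n_0$ such that $|\V G|\leq 3\omega(G)-2\sigma$ for every group $G$ with $\omega(G)\geq n_0$.
\item For every $n\geq\sigma$, there is a group $G$ with $\omega(G)=n$ and $|\V G|=3n-2\sigma$.
\end{enumeratei}
\end{ThmA}

\begin{proof}
Since $6$ divides $q^3-q$ for all $q$, a $\Sigma$-separated set with at least two elements can exist only if $\{2,3\}\subseteq\Sigma$. Hence $\sigma\geq 2$.

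Let $m\geq 1$. By Proposition~\ref{triples}, there are even integers $a$ and $b$, with $\Sigma=\pi(ab)$ of size at most $25$, and at least $7m+75$ primes $p\geq 5$ such that
\[T_p=\{(p-1)/a,\ p,\ (p+1)/b\}\]
consists of primes. A given prime belongs to $T_p$ for at most three values of $p$. So, after discarding at most $75$ values of $p$, we may assume that every $T_p$ is disjoint from $\Sigma$. The members of $T_p$ are then odd, hence they are three distinct primes, and they are the only prime divisors outside $\Sigma$ of $p-1$, $p$ and $p+1$ respectively. Each $T_p$ meets at most six of the others, so we can select $m$ of these sets that are pairwise disjoint. The corresponding primes $p$ form a $\Sigma$-separated set. Thus $\sigma_m\leq 25$ for all $m$, and $\sigma\leq 25$.

Subsets of $\Sigma$-separated sets are $\Sigma$-separated, so the sequence of integers $\sigma_m$ is non-decreasing. As it is bounded, there is $m_0$ such that $\sigma_m=\sigma$ for all $m\geq m_0$. In particular, for every $n\geq\sigma$ there are a set $\Sigma$ of exactly $\sigma$ primes and a $\Sigma$-separated set of size $n-\sigma$. Example~\ref{ex} now gives (b).

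Set $n_0=m_0+4\sigma$, and let $G$ be a group with $\omega(G)\geq n_0$ and $|\V G|\geq 3\omega(G)-2\sigma$. Take $\Sigma$ and $\Pi$ as in Theorem~B. The first inequality in Theorem~B(a) yields
\[|\Pi|\geq 2|\V G|-5\omega(G)\geq\omega(G)-4\sigma\geq m_0,\]
whence $|\Sigma|\geq\sigma$. The second then yields $|\V G|\leq 3\omega(G)-2\sigma$, and (a) is proved.
\end{proof}

\begin{proof}[Proof of Theorem C]
When $k=\sigma$, we assume $\omega(G)\geq n_0$, with $n_0$ as in the preceding proof. In both cases $\omega(G)-k\geq 2$.

Suppose that $\Sigma$, $\Pi$ and $K\times A$ are as in the statement. Since $\omega(G)=|\Pi|+|\Sigma|$, Lemma~\ref{count} forces $\Sigma\subseteq\V G$, and so $|\V G|=3|\Pi|+k=3\omega(G)-2k$.

Conversely, suppose that $|\V G|=3\omega(G)-2k$. Let $\Sigma$ be the set of complete vertices, and let $\Pi$ be the set constructed in the proof of Theorem~B. We have $|\Sigma|\geq k$: in the first case this follows from Theorem~B(b), because $3\omega(G)-4>2\omega(G)+1$, and in the second case it was shown in the proof of Theorem~A(a). Now Theorem~B(a) forces $|\Sigma|=k$ and $|\Pi|=\omega(G)-k$. In particular $|\Pi|\geq 2$, so $2\in\Sigma$. Moreover $|\V G|=3|\Pi|+|\Sigma|$, so $\V G$ is the disjoint union of $\Sigma$ and the good triangles $D_q$ that correspond to the elements $q\in\Pi$.

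By Lemma~\ref{cycle}, we have $\Oh{D_q'}G=S_q\times A_q$, where $S_q\in\cK(G)$ is isomorphic to $\SL q$ or $\PSL q$, and $A_q$ is abelian. The group $\Oh{D_q'}G$ has no non-trivial quotient of order coprime to all the primes in $D_q$, so $\pi(A_q)\subseteq D_q$. Thus $A_q$ is the Hall $2'$-subgroup of the centre of $S_q\times A_q$, and it is normal in $G$.

Let $A$ be the product of the subgroups $A_q$ and of the Sylow $r$-subgroups of $G$ for $r\in\pi(G)\setminus\V G$. These are abelian normal subgroups of pairwise coprime odd orders, so $A$ is an abelian normal subgroup of odd order. Let $K$ be the product of the $S_q$. It is a central product, and its centre is a $2$-group that contains every abelian normal subgroup of $K$. Hence $K\cap A=1$. By construction, $K\times A$ contains a Sylow $r$-subgroup of $G$ for every prime $r\notin\Sigma$, as required.
\end{proof}

\end{document}
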